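# Smallest Fixpoint Formulas for Fully Generalized Reactivity(1) Synthesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Symbolic synthesis solves a game by evaluating a fixpoint formula that depends only on the objective. Ehlers and Khalimov obtain such a formula for every LTL objective from the product of a chain of co-Büchi automata (COCOA), using one enforceable-predecessor operator per product state. We determine the exact number of such operators that each omega-regular objective needs. A formula attaining this number is computable in polynomial time from a deterministic parity automaton and can be exponentially smaller than the COCOA formula. No formula of the modal mu-calculus solves the same games with fewer box operators, even with shared subformulas and unrestricted alternation. The proof also settles the conjecture of Casares, Löding, and Walukiewicz that canonical layered automata are minimal among all history-deterministic alternating parity automata.

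## 1 Introduction

Reactive synthesis asks for a controller that meets a temporal specification against every environment. For linear temporal logic (LTL) the problem is 2EXPTIME-complete [18], so practical methods exploit the shape of the specification. Generalized Reactivity(1) synthesis, or GR(1) synthesis [17], stores the safety part as a symbolic arena and turns the liveness part into a fixpoint formula. The formula accesses the arena through enforceable-predecessor operators. For $m$ assumptions and $n$ guarantees it contains $mn$ of them.

Ehlers and Khalimov [11] extended this method to all LTL objectives. They represent the objective as a chain of co-Büchi automata (COCOA) [12] and combine the chain into a good-for-games (also called history-deterministic) alternating automaton. Their main theorem states that a formula with one predecessor operator per state of this product solves the game.

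Other constructions have the same purpose. For Emerson–Lei objectives, Hausmann, Lehaut, and Piterman [14] derive equations from Zielonka trees [19], and universal trees give faster algorithms [13]. For general objectives, the product can be replaced by the rerailing automata of Ehlers [10] or the layered automata of Casares, Löding, and Walukiewicz [8]. Both can be minimized in polynomial time, and the results are never larger than deterministic parity automata.

These automata are known to be minimal within their own classes, which leaves open whether another construction does better. Minimality among *nondeterministic* good-for-games automata is known for co-Büchi automata [1] and for parity automata recognizing Muller languages [7]. Alternation, however, can save exponentially many states [3]. Minimality among all alternating good-for-games parity automata is stated as a conjecture in [8]. Fixpoint formulas have still more freedom, since they may use unguarded recursion and arbitrary modal operators.

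This paper strengthens the theorem of [11] from a correct formula to an optimal one. For every omega-regular objective $L$ we identify a number $N(L)$ such that a formula of the shape used in [11] solves $L$ with $N(L)$ predecessor operators, while every mu-calculus formula solving $L$ has at least $N(L)$ box operators (Theorem 1). The smallest range of colors is attained at the same time. We also prove the conjecture of [8] (Theorem 2). It follows that the $mn$ operators of GR(1) synthesis are necessary. In contrast, we give objectives for which the COCOA formula has at least $2^{k-1}$ operators although $k$ suffice.

The automaton behind the upper bound is a layered automaton in the sense of [8], and we do not claim it as new. We rebuild it using standard arguments about Fischer covers of sofic shifts [16], which gives the form that our proof needs. The new part is the lower bound. From any correct formula we extract two strategies that have private memories but agree on the current operator. We then shrink both strategies together until different states of the layered automaton own disjoint sets of operators. The extraction extends the use of one-player arenas and letter games in [2,4]. The idea of assigning disjoint components to siblings in a Zielonka tree comes from [7].

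## 2 Preliminaries

### Automata and languages

Fix a finite alphabet $\Sigma$, typically $2^{\mathsf{AP}}$, and a nonempty omega-regular language $L\subseteq\Sigma^\omega$. Its *suffix languages* are the finitely many sets $u^{-1}L=\{w\mid uw\in L\}$. The *sign* of a word is $0$ if it belongs to $L$, and $1$ otherwise. The *outcome* of an infinite sequence over a finite set of colors in $\mathbb N$ is the least color occurring infinitely often, taken modulo $2$. Outcome $0$ is accepting.

An *alternating parity automaton* has states $Q$ and an initial state $q_0$. Each transition $\delta(q,a)$ is a positive Boolean combination, without constants, of pairs of a state and a color. The *acceptor* (player 0) resolves disjunctions and the *rejector* (player 1) resolves conjunctions. The automaton is *good-for-games for $L$* (A-GFG) if each player $s$ has a strategy that does not see future letters and enforces outcome $s$ on every word of sign $s$.

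### Games and fixpoint formulas

*Games.* An *arena* is a finite graph with environment vertices and system vertices. Each environment vertex has at least one edge, and its edges lead to system vertices. The edges of a system vertex carry letters and lead to environment vertices. The system wins a play for objective $r$ if the play is infinite and its word belongs to $r$. A vertex is *$r$-winning* if the system can enforce this from it, and *$r$-losing* otherwise.

A game of [11] gives an arena with edges $v\to(v,i)\to\delta(v,i,o)$, where the second edge is labelled $(i\cup o)\cap\mathsf{AP}$. Conversely, every arena has this form up to bisimulation: let $\mathsf{AP}$ consist of outputs, and name the edges by fresh inputs and outputs.

We use the theorem of Büchi and Landweber [6]: in a game on a finite graph with an omega-regular winning condition, one of the players has a finite-memory winning strategy.

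*Formulas.* A *fixpoint formula* consists of finitely many variables. Each variable $X$ has a sort (environment or system), a color, and one equation of the following kinds:

- $X=\bigvee\mathcal Y$ or $X=\bigwedge\mathcal Y$, for a possibly empty set $\mathcal Y$ of variables of the same sort;
- $X=\Diamond Y$ or $X=\Box Y$, with $X$ of environment sort and $Y$ of system sort;
- $X=\langle a\rangle Y$ or $X=[a]Y$, with $X$ of system sort and $Y$ of environment sort.

Even colors denote greatest fixpoints, odd colors denote least fixpoints, and smaller colors are bound further out.

We use the standard game semantics [5]. A position is a variable together with a vertex of its sort. The acceptor moves at $\bigvee,\Diamond,\langle a\rangle$, and the rejector moves at $\bigwedge,\Box,[a]$. A player who cannot move loses. An infinite play with outcome $s$ is won by player $s$. A variable *holds* at a vertex if the acceptor wins from that position.

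The formula *solves $L$* if, in every arena, its main variable $X_0$ holds exactly at the $L$-winning environment vertices. Its *boxes* are the variables with an equation $X=\Box Y$.

Every mu-calculus formula in negation normal form can be written this way, with one variable per subformula and sort. Auxiliary variables get the largest color, and each distinct box subformula contributes at most one box. In particular, the enforceable predecessor
$$\Box\Diamond\Big(\bigvee_a a\wedge Y_a\Big)=\Box\bigvee_a\langle a\rangle Y_a$$
costs one box.

### Solving games using good-for-games automata

An alternating automaton with colors $\iota,\dots,d$ gives the vector formula
$$[W_q]_{q\in Q}=\sigma_\iota[X^\iota_q]_{q\in Q}\ \cdots\ \sigma_d[X^d_q]_{q\in Q}.\ \Big[\Box\Diamond\bigvee_{a\in\Sigma}\big(a\wedge\hat\delta(q,a)\big)\Big]_{q\in Q}.\tag{1}$$
Here $\sigma_c$ is $\nu$ for even $c$ and $\mu$ for odd $c$, and $\hat\delta$ replaces each pair $(q',c)$ in $\delta$ by $X^c_{q'}$. The formula has one *row*, and hence one box, per state. A rejecting sink needs no row, as its variables can be replaced by false.

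If the automaton is A-GFG for $L$, then $W_{q_0}$ solves $L$ [4]. Indeed, the winner of the game wins the evaluation game by combining the arena strategy with the corresponding automaton strategy. Theorem 1 of [11] is this statement for the optimized COCOA product.

## 3 Trees of Deterministic Graphs

This section defines the number $N(L)$ and proves the combinatorial statement behind both lower bounds.

All *graphs* are finite and have letter-labelled edges. A graph is *connected* if it is strongly connected and has an edge. It is *deterministic* if each state $p$ has at most one $a$-edge for each letter $a$, whose target is then written $p\cdot a$.

Let $G$ be deterministic. A graph $K$ is *over $G$* if it comes with a map $\pi$ to the states of $G$ such that $k\xrightarrow{a}k'$ implies $\pi(k)\cdot a=\pi(k')$. We say that $k$ lies *above* $\pi(k)$. The image of a path in $G$ is its *trace*, and the path is a *lift* of that trace. We write $\mathrm{Tr}(k)$ for the set of traces of finite paths from $k$, including the path of length zero, and $\mathrm{Tr}(K)=\bigcup_k\mathrm{Tr}(k)$. The product $K\times_GK'$ consists of the pairs of states above a common state, with edges synchronized on letters.

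Let $R$ be the graph of the nonempty suffix languages of $L$, with edges $r\xrightarrow{a}a^{-1}r$. All graphs below are over $R$, and $r(k)$ denotes the suffix language under $k$. An infinite path from $k$ has *sign* $0$ if its word belongs to $r(k)$, and sign $1$ otherwise. Taking suffixes, traces, or lifts preserves the sign.

Fix a deterministic parity automaton for $L$. Let $D$ be its restriction to the reachable states with nonempty language. Then $D$ is over $R$, and every path of $R$ lifts from every state of $D$ above its start. The outcome of an infinite path of $D$ equals its sign.

An infinite path of a connected graph is *rich* if every finite path of the graph occurs in it infinitely often. Every connected graph has a rich path.

**Lemma 1.** *All rich paths of a connected graph $K$ over $R$ have the same sign, called the sign of $K$.*

*Proof.* Let $B$ be a bottom strongly connected component of $K\times_RD$. Every path of $K$ lifts uniquely from every state of $B$ above its start. In particular, $B$ has a state above each state of $K$.

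Some finite path $z$ of $K$ has the property that each of its lifts to $B$ uses all edges of $B$. To build $z$, fix its start and treat the states of $B$ above it one at a time, each time extending $z$ so that this lift tours $B$.

A rich path contains $z$ infinitely often. Its lift to $B$ therefore uses every edge infinitely often, so its sign is the parity of the least color in $B$. ∎

**Lemma 2.** *Let $G$ be deterministic over $R$, and let $s\in\{0,1\}$. In time polynomial in $G$ and $D$ one can compute connected deterministic graphs $H_1,\dots,H_k$ over $G$, with $k\ge0$, such that:*

- **(C1)** *every $H_i$ has sign $s$;*
- **(C2)** *every infinite path of $G$ of sign $s$ has a suffix that lifts to some $H_i$;*
- **(C3)** *$\mathrm{Tr}(H_i)\not\subseteq\mathrm{Tr}(H_j)$ for $i\ne j$;*
- **(C4)** *distinct states $h,h'$ of one $H_i$ satisfy $\mathrm{Tr}(h)\neq\mathrm{Tr}(h')$.*

*Every family with these properties also satisfies:*

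- **(C5)** *every connected graph $K$ over $G$ of sign $s$ has $\mathrm{Tr}(K)\subseteq\mathrm{Tr}(H_i)$ for some $i$;*
- **(C6)** *every $H_i$ has a trace whose lifts to $H_i$ all end in the same state.*

*Proof.* For each color $c\equiv s\pmod 2$, restrict $G\times_RD$ to the edges of color at least $c$. Take as candidates the strongly connected components that contain an edge of color $c$. Each candidate has sign $s$.

Within each candidate, merge states with equal trace sets. The quotient is connected and deterministic over $G$, and has the same traces. Its sign is unchanged because rich paths map to rich paths. Keep one quotient for each inclusion-maximal trace set. This gives (C1), (C3), and (C4).

An infinite path of sign $s$ lifts to $G\times_RD$, where some suffix stays in a candidate. Hence there is an $i$ such that all finite prefixes of this suffix lift to $H_i$. One start state serves infinitely many prefixes, and determinism gives an infinite lift from it. This proves (C2).

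For the running time, we claim that connected deterministic graphs satisfy $\mathrm{Tr}(H)\subseteq\mathrm{Tr}(H')$ if and only if $\mathrm{Tr}(h)\subseteq\mathrm{Tr}(h')$ for some states $h,h'$. The latter is an inclusion test for deterministic finite automata. It is sufficient because every trace of $H$ is a suffix of a trace from $h$. If no such pair exists, any path of $H$ can be extended so that one lift of its trace to $H'$ dies. Repeating this gives a trace without lifts.

For (C5), apply (C2) to the trace of a rich path of $K$. Every suffix of it contains all of $\mathrm{Tr}(K)$ as factors.

For (C6), choose $z\in\mathrm{Tr}(H_i)$ whose lifts have the fewest end states. If $h\ne h'$ were two of them, (C4) would give a trace $y$ from exactly one of the two. Then $zy\in\mathrm{Tr}(H_i)$ would have fewer end states. ∎

**Definition 1.** Let $\iota\in\{0,1\}$. The tree $T_\iota$ has the root $R$ on level $\iota$. The *children* of a node $G$ on level $\ell$ are a family satisfying (C1)–(C4) for $s\equiv\ell+1\pmod2$, and they lie on level $\ell+1$. The *parent* of a state $h$ of a child is the state $\pi(h)$ of $G$. A *leaf* is a state that is not a parent. We write $N(L)$ for the number of leaves.

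The lemmas below hold for every choice of $\iota$ and of the families. Theorem 1 will show that $N(L)$ does not depend on these choices.

*Examples.* Suppose that membership in $L$ depends only on the set of letters seen infinitely often. Then each node can be taken to be one state with loops on a set $C$ of letters. Its children are the maximal nonempty subsets of $C$ of the required sign. So $N(L)$ is the number of leaves of the Zielonka tree [19].

For "infinitely many factors $aa$" over $\{a,b\}$, the root of $T_0$ has one state. Its only child is the two-state graph of words avoiding $aa$, and $N(L)=2$.

### Pairs of strategies

The next definition describes an acceptor strategy and a rejector strategy. A state stands for a configuration that includes private memory, and its *name* is the part visible to both players. Two edges *match* if they have the same letter, color, source name, and target name.

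**Definition 2.** Let $G$ be deterministic over $R$. A *pair over $G$* consists of graphs $U^0,U^1$ over $G$, with colored edges and named states, such that:

- **(P1)** Both graphs use the same set of names. All states with a given name lie above the same state of $G$, and every state of $G$ has a name above it.
- **(P2)** Every infinite path of $U^s$ of sign $s$ has outcome $s$.
- **(P3)** If $u^0\in U^0$ and $u^1\in U^1$ have the same name, lie above $p$, and $p\cdot a$ is defined, then they have matching outgoing $a$-edges.

**Lemma 3.** *Let $G$ be a node on level $\ell$ with children $H_1,\dots,H_k$. Let $P$ be a pair over $G$ with colors in $[\ell,\kappa]$. Then there are pairs $P_i$ over $H_i$ with colors in $[\ell+1,\kappa]$ and pairwise disjoint sets of names. Moreover, every name above $h$ in $P_i$ is a name above $\pi(h)$ in $P$.*

The proof first separates different children and then separates the states of one child.

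*Proof.* Assume $k\geq1$. Let $s\equiv\ell+1\pmod 2$, and take all traces in $G$. The product $U^s\times_GH_i$ inherits names and colors from $U^s$.

For a nonempty $I\subseteq\{1,\dots,k\}$, an *$I$-family* consists of a subgraph $V$ of $U^{1-s}$ and nonempty subgraphs $U_i$ of $U^s\times_GH_i$, for $i\in I$, such that:

- **(a)** every name in $U_i$ occurs in $V$;
- **(b)** if $(u,h)\in U_i$ and $v\in V$ have the same name and $h\cdot a$ is defined, then they have matching outgoing $a$-edges in $U_i$ and $V$.

By (P1) and (P3), the full graphs form a $\{1,\dots,k\}$-family.

In any family, (a) and (b) show that every path of $H_i$ from $h$ lifts from every $(u,h)\in U_i$. So every state of $U_i$ has an outgoing edge, and $U_i$ has a state above each state of $H_i$. Iterating (b) also gives
$$\mathrm{Tr}(h)\subseteq\mathrm{Tr}(v)\quad\text{whenever $(u,h)\in U_i$ and $v\in V$ have the same name.}\tag{2}$$

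*Step 1: separating the children.* We claim that every $I$-family contains $\{i\}$-families $(V_i',U_i')$, one for each $i\in I$, such that

- $\mathrm{Tr}(V_i')\subseteq\mathrm{Tr}(H_i)$,
- all their colors exceed $\ell$, and
- no two of the graphs $U_i'$ share a name.

We use induction on the total number of states and edges, taking the first case that applies.

1. *Some $U_i$ is not connected.* Replace it by one of its bottom strongly connected components. This gives a smaller $I$-family.

2. *Something is unused.* This means that an edge of some $U_i$ matches no edge of $V$, or an edge of $V$ matches no edge of any $U_i$, or a state of $V$ has a name occurring in no $U_i$. Deleting it gives a smaller $I$-family.

3. *$V$ is not connected.* Since Case 2 fails, every state of $V$ has an outgoing edge. A bottom strongly connected component $B$ of $V$ is therefore connected, so $B\ne V$. Let $J$ be the set of $i\in I$ for which $U_i$ shares a name with $B$. It is nonempty, again because Case 2 fails.

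   For $i\in J$, restrict $U_i$ to the states whose names occur in $B$. No edge leaves $B$, so these restrictions and $B$ form a smaller $J$-family. If $J\neq I$, then $V$ and the $U_i$ with $i\notin J$ form a smaller $(I\setminus J)$-family.

   The graphs $U_i$ of the first family use only names of $B$, and those of the second use none. The claim follows by applying the induction hypothesis to each family.

4. *All graphs are connected and every edge is matched.* A rich path of $U_i$ projects to a rich path of $H_i$, so it has sign $s$. By (P2), the least color of $U_i$ has parity $s$.

   The colors of $V$ are exactly those occurring in some $U_i$. Hence the least color of $V$ also has parity $s$, and a rich path of $V$ has outcome $s$. By (P2) for $U^{1-s}$, that path cannot have sign $1-s$. Thus $V$ has sign $s$.

   By (C5), $\mathrm{Tr}(V)\subseteq\mathrm{Tr}(H_j)$ for some $j$. By (2), $\mathrm{Tr}(H_i)\subseteq\mathrm{Tr}(V)$ for every $i\in I$. Now (C3) forces $I=\{j\}$. The least color is at least $\ell$ and has the parity of $\ell+1$, so it exceeds $\ell$. The family itself is as claimed.

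*Step 2: separating the states of a child.* Apply Step 1 to the full family. Fix $i$, write $H=H_i$, and let $(V,U)$ be the resulting $\{i\}$-family. Say that $v\in V$ is *pinned to* $h\in H$ if

- some path of $V$ ending in $v$ has a trace $z$ whose lifts to $H$ all end in $h$, and
- some state $(u,h)\in U$ has the name of $v$.

In this case $\mathrm{Tr}(v)\subseteq\mathrm{Tr}(h)$. Indeed, for $y\in\mathrm{Tr}(v)$ we have $zy\in\mathrm{Tr}(V)\subseteq\mathrm{Tr}(H)$, and a lift of $zy$ is in $h$ after $z$.

Suppose that equally named states $v,v'$ are pinned to $h,h'$. With (2) we obtain
$$\mathrm{Tr}(h')\subseteq\mathrm{Tr}(v)\subseteq\mathrm{Tr}(h)\subseteq\mathrm{Tr}(v')\subseteq\mathrm{Tr}(h').$$
So $h=h'$ by (C4). The name of a pinned state thus determines the state to which it is pinned.

Let $V^*$ consist of the pinned states, each placed above the state to which it is pinned. Keep those edges between them that project to edges of $H$. Let $U^*$ be the subgraph of $U$ induced by the states $(u,h)$ that share a name with a state pinned to $h$. We check that $U^*$ and $V^*$, in the roles of $U^s$ and $U^{1-s}$, form a pair over $H$.

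Property (P2) is inherited. For (P3), let $(u,h)\in U^*$ and $v\in V^*$ have the same name. Then $v$ is pinned to $h$, by some trace $z$. If $h\cdot a$ is defined, (b) gives matching edges to $(u',h\cdot a)$ and $v'$. Extending $z$ by $a$ shows that $v'$ is pinned to $h\cdot a$. So both edges are kept.

For (P1), it remains to find a name above every state of $H$. Start with any equally named $(u,h)\in U$ and $v\in V$. Using (b), follow a path of $H$ from $h$ that ends with a lift of the trace from (C6). The state reached in $V$ is pinned. By (P3) and connectedness, every state of $H$ then has a name above it.

The names of this pair are names of $U$. Disjointness therefore follows from Step 1, and the last assertion holds because $U\subseteq U^s\times_GH$. ∎

**Lemma 4.** *Suppose that a pair over $R$ has $n$ names and colors in $[\iota,\kappa]$. Then $T_\iota$ has no level beyond $\kappa$ and has at most $n$ leaves.*

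*Proof.* Apply Lemma 3 repeatedly from the root. Each node on level $\ell$ receives a pair with colors in $[\ell,\kappa]$. This pair has an edge, so $\ell\le\kappa$.

For a state $p$, let $\Lambda(p)$ be the nonempty set of names above it. Distinct states of $R$ have disjoint sets. Distinct states with parent $p$ have disjoint subsets of $\Lambda(p)$. Hence distinct leaves have disjoint nonempty sets of names. ∎

Two copies of $D$ form a pair when each state is its own name. We may renumber the colors so that they are positive and linearly bounded in the size of $D$. By Lemma 4, the tree then has linearly many levels, each with at most as many states as $D$. So Lemma 2 constructs $T_\iota$ in polynomial time.

### The leaf automaton

Following [8], we turn $T_\iota$ into an alternating automaton $\mathcal A_\iota$. Its states are the leaves, together with a rejecting sink if $\emptyset$ is a suffix language. The initial state is any leaf descending from the state $L$ of $R$. A state counts as its own ancestor and descendant.

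Consider a leaf $q$ and a letter $a$. If no ancestor of $q$ has an $a$-edge, the automaton moves to the sink. Otherwise, let $p$ be the ancestor on the largest level $\ell$ that has one. The automaton emits color $\ell$ and moves to a leaf descending from $p\cdot a$. That leaf is chosen by the player $s\equiv\ell+1\pmod2$.

**Lemma 5.** *$\mathcal A_\iota$ is A-GFG for $L$.*

*Proof.* We use the longest-suffix strategy of [8,15]. When player $s$ chooses below $p\cdot a$, there is nothing to decide if $p\cdot a$ is a leaf. Otherwise the player picks a state $h$ with parent $p\cdot a$ so that the longest possible suffix of the word read so far labels a path ending in $h$. The player then picks any leaf descending from $h$.

Let $w$ have sign $s$. The sink is reached only on words outside $L$, where it gives the correct outcome. So consider a play that avoids the sink. Suppose for a contradiction that its least recurring color $\ell$ satisfies $\ell+1\equiv s$.

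From some time $t_0$ on, all colors are at least $\ell$. The level-$\ell$ ancestors then form a path of sign $s$ in one node $G$. By (C2), after increasing $t_0$, this path lifts to a child of $G$.

At every later step of color $\ell$, the current state of this lift is available to player $s$. Hence the chosen state $h$ is reached from some state $g$ of a child by reading the letters of $w$ since time $t_0$. The level-$(\ell+1)$ ancestor continues this deterministic path until the next step of color $\ell$, at which the path dies. So the same $g$ is never used again. There are finitely many states $g$, contradicting the recurrence of $\ell$. ∎

## 4 Solving LTL Games Using Smallest Fixpoint Formulas

Let $F_\iota(L)$ be Formula (1) for $\mathcal A_\iota$, without a row for the sink. It has $N(L)$ rows and solves $L$ by Lemma 5. To show that it is optimal, we extract a pair from an arbitrary formula.

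### From formulas to pairs

Fix a formula $F$ that solves $L$. In this subsection, "vertex" means a vertex of any arena.

The *profile* of a vertex records its sort, the variables that hold there, and the suffix languages for which it is winning. It depends only on the part of the arena reachable from the vertex. There are finitely many profiles, so a finite disjoint union of arenas gives an arena $Z$ that contains them all.

Let $r$ be a nonempty suffix language. A system vertex is *$r$-full* if, for every letter $b$, its $b$-successors include every profile of a $b^{-1}r$-losing environment vertex. A box $X=\Box Y$ is *critical for $r$* if $Y$ holds at all $r$-winning system vertices and fails at some $r$-full vertex.

**Lemma 6.** *A box is critical for at most one suffix language.*

*Proof.* Suppose that $X=\Box Y$ is critical for $r\ne r'$. By symmetry, we may assume that there is an ultimately periodic word $bw\in r\setminus r'$. A lasso-shaped arena that produces only $w$ starts in an environment vertex that is $b^{-1}r$-winning and $b^{-1}r'$-losing.

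Every $r'$-full vertex has a $b$-successor with this profile and is therefore $r$-winning. So $Y$ holds at every $r'$-full vertex, a contradiction. ∎

We now define two *letter games* on a common board. The positions are $(X,r)$ for variables of environment sort and $(X,r,a)$ for variables of system sort, where $r$ and $a^{-1}r$ are nonempty suffix languages. A position has the color of $X$, and play starts in $(X_0,L)$.

Boolean equations are played as in the evaluation game and leave $r$ and $a$ unchanged. If a player cannot move, the outcome is that of the other player. The remaining rules are as follows.

- **$X=\Box Y$, critical for $r$.** A letter $a$ with $a^{-1}r\ne\emptyset$ is *supplied*, and play moves to $(Y,r,a)$.
- **$X=\Box Y$, not critical for $r$.** Play stops. It is accepting iff $Y$ holds at all $r$-winning system vertices.
- **$X=\Diamond Y$.** Play stops. It is accepting iff $Y$ holds at some $r$-winning system vertex.
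- **$X=[b]Y$.** Play stops. It is accepting iff $Y$ holds at all $b^{-1}r$-losing environment vertices.
- **$X=\langle b\rangle Y$.** If $Y$ holds at some $b^{-1}r$-losing environment vertex, play stops and is accepting. Otherwise it moves to $(Y,a^{-1}r)$ if $b=a$, and stops and is rejecting if $b\ne a$.

In the game $\Gamma^s$, the opponent of player $s$ supplies the letters. Player $s$ wins if the outcome is $s$, or if the supplied letters form an infinite word of sign $1-s$.

**Lemma 7.** *Player $s$ wins $\Gamma^s$, for both $s\in\{0,1\}$.*

*Proof.* Otherwise the opponent has a finite-memory winning strategy $f$. The finite words supplied in partial plays consistent with $f$ form a regular prefix-closed language. Let $K$ be a deterministic graph over $R$ whose paths from a state $k_0$ above $L$ carry exactly these words, with all states reachable from $k_0$.

By König's lemma, every infinite word read from $k_0$ is supplied in some play consistent with $f$. So all infinite paths of $K$ have sign $s$.

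*The arena.* Extend $Z$ by the states $k$ of $K$ as environment vertices. Give $k$ edges to all $r(k)$-winning system vertices of $Z$. At least one exists, since $r(k)$ contains an ultimately periodic word. Then add new system vertices:

- If $s=0$, each edge $k\xrightarrow{a}k\cdot a$ gives a successor $v_{k,a}$ of $k$, with an $a$-edge to $k\cdot a$.
- If $s=1$, each $k$ gets one successor $v_k$, with an $a$-edge to $k\cdot a$ whenever this is defined. We set $v_{k,a}=v_k$.

Finally, for every letter $b$, give each new successor of $k$ a $b$-edge to every $b^{-1}r(k)$-losing environment vertex of $Z$. This makes it $r(k)$-full.

If $s=0$, then $k$ and its new successors are $r(k)$-winning: the system follows $K$, and the environment can leave only to winning vertices. If $s=1$, they are $r(k)$-losing: the environment always chooses $v_k$, and the system can leave only to losing vertices. Since $F$ solves $L$, player $s$ has a winning strategy $g$ in the evaluation game from $(X_0,k_0)$.

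*Playing $f$ against $g$.* Couple $(X,r(k))$ with $(X,k)$, and $(X,r(k),a)$ with $(X,v_{k,a})$. Boolean moves are copied between the two games.

At a critical box $\Box Y$, the strategy $f$ supplies a letter $a$. If $s=0$, we let the rejector move to $v_{k,a}$. If $s=1$, then $g$ must move there, because $Y$ holds at all other successors of $k$.

At an equation $\langle a\rangle Y$ that does not stop the letter game, we let the acceptor move to $k\cdot a$ if $s=1$. If $s=0$, then $g$ must move there, because $Y$ fails at all other $a$-successors.

If the play is infinite or ends at an empty Boolean equation, its outcome is $s$, since $g$ wins. Suppose instead that it stops at a modal equation for $X$, and write $r=r(k)$.

For $s=0$, the variable $X$ holds at the current vertex, and the stop is accepting in each case:

- For $\Box Y$, the successors include all $r$-winning system profiles.
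- For $\Diamond Y$, all successors are $r$-winning.
- For $[b]Y$, the vertex is $r$-full.
- For $\langle b\rangle Y$, a rejecting stop requires $b\neq a$. Then all $b$-successors are $b^{-1}r$-losing, and one of them satisfies $Y$.

For $s=1$, the variable $X$ fails at the current vertex. An accepting stop would make it hold in each case:

- For a noncritical $\Box Y$, the variable $Y$ would hold at all $r$-winning and hence all $r$-full system vertices. These cover all successors.
- For $\Diamond Y$, the successors include all $r$-winning system profiles.
- For $[b]Y$, all $b$-successors are $b^{-1}r$-losing.
- For $\langle b\rangle Y$, the vertex is $r$-full.

So a play consistent with $f$ has outcome $s$, a contradiction. ∎

**Lemma 8.** *There is a pair over $R$ whose names are boxes of $F$ and whose colors are colors of $F$.*

*Proof.* Let $f^s$ be a finite-memory winning strategy of player $s$ in $\Gamma^s$. A state of $U^s$ is a configuration reachable under $f^s$, consisting of a critical position $(X,r)$ and a memory state. It has the name $X$ and lies above $r$. By Lemma 6, the name determines $r$.

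Add an edge with letter $a$ and color $c$ whenever a play segment consistent with $f^s$ leads from one such configuration to the next, supplies $a$, and has least color $c$. Every infinite path of $U^s$ describes a suffix of a play consistent with $f^s$. This gives (P2).

For (P3), take equally named configurations, supply $a$, and let $f^0$ play against $f^1$. Suppose that no further critical position is reached. We obtain a play of $\Gamma^0$ and a play of $\Gamma^1$ with a common suffix, each supplying finitely many letters. Their common outcome would have to be both $0$ and $1$. So a critical position is reached, and the segment gives matching edges.

The same argument from the initial position gives a common name above $L$. By (P3), there is a common name above every state of $R$. Deleting the states whose names occur in only one graph gives (P1) and preserves (P2) and (P3). ∎

### Optimality

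**Theorem 1.** *Let $L$ be a nonempty omega-regular language, such as the language of a satisfiable LTL objective, and let $\iota\in\{0,1\}$.*

1. *The formula $F_\iota(L)$ solves $L$ with $N(L)$ enforceable-predecessor operators. It is computable in polynomial time from a deterministic parity automaton for $L$.*
2. *Every fixpoint formula that solves $L$ has at least $N(L)$ boxes.*
3. *If some formula with colors in $[\iota,\kappa]$ solves $L$, then $F_\iota(L)$ uses only colors in $[\iota,\kappa]$.*

*Proof.* Item 1 follows from Lemma 5 and the remark after Lemma 4. Item 3 follows from Lemmas 8 and 4. For item 2, add $2$ to all colors of the given formula. This preserves its meaning and makes all colors at least $\iota$, so the same two lemmas apply. ∎

Thus $N(L)$ is the least number of boxes in a formula solving $L$, and it is independent of the choices in Definition 1. The same counting applies to automata.

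**Theorem 2.** *Let $e=1$ if $\emptyset$ is a suffix language of $L$, and $e=0$ otherwise. The least number of states of an A-GFG parity automaton for $L$ is $N(L)+e$. The canonical layered automaton of [8] attains this number.*

*Proof.* The automaton $\mathcal A_\iota$ has $N(L)+e$ states. Consider any other A-GFG automaton for $L$. By [6], its two strategies may be taken to have finite memory.

For each player $s$, form the graph of configurations $(q,r,\text{memory})$ reachable under that player's strategy. Here $q$ is the automaton state and $r$ is the current suffix language. Call $(q,r)$ *shared* if it occurs for both players.

If $(q,r)$ and $(q,r')$ are shared, then $r=r'$. Otherwise, take $w\in r\setminus r'$ without loss of generality. On $w$, the acceptor's strategy from $(q,r)$ and the rejector's strategy from $(q,r')$ would both win the same play.

Keep the configurations with $(q,r)$ shared and $r\ne\emptyset$, and name them by $q$. Property (P2) holds by the definition of A-GFG. Playing the two strategies against each other gives (P1) and (P3). By Lemma 4, there are at least $N(L)$ names. If $e=1$, some joint play reaches a shared $(q,\emptyset)$, and this $q$ is an additional state.

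For the last assertion, recall that a *layered automaton* [8] is a sequence of deterministic graphs, each over its predecessor, of which the first is complete. It denotes the alternating automaton on its leaves described in Section 3. A state of an even (odd) layer *strongly accepts* (*strongly rejects*) a word if the word labels a path from it with no suffix that lifts to the next layer. The automaton is *consistent* if no word is both strongly accepted and strongly rejected from states above the same first-layer state. The canonical layered automaton is minimal among the consistent layered automata for $L$, and it is A-GFG [8].

Take the levels of $T_1$ as layers, with the suffix language $\emptyset$ restored in the first layer if $e=1$. By (C2), a path in layer $\ell$ with no liftable suffix has sign $\ell\bmod2$. This also holds for paths that reach $\emptyset$. So this layered automaton is consistent. The canonical one therefore has at most $N(L)+e$ leaves, and by the lower bound it has exactly that many. ∎

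For $L=\emptyset$, which we excluded, a one-state layered automaton is trivially minimal.

### GR(1) synthesis as a special case

Consider
$$\bigwedge_{i=1}^m\mathsf{GF}a_i\to\bigwedge_{j=1}^n\mathsf{GF}g_j,$$
where $m,n\geq1$ and the $a_i,g_j$ are distinct propositions. The root of $T_0$ has $n$ children, the letter sets $\bar g_j$. Each has $m$ children, the sets $\bar g_j\bar a_i$, and these have none. Hence $N(L)=mn$.

**Corollary 1.** *Every fixpoint formula solving this objective has at least $mn$ boxes. The classical formula*
$$\nu Z.\bigwedge_{j=1}^n\mu Y.\bigvee_{i=1}^m\nu X.\ \Box\Diamond(g_jZ\vee Y\vee\bar a_iX)$$
*therefore has the least possible number of predecessor operators.*

## 5 Evaluation

We compare the optimum analytically with (G1) the COCOA formula, (G2) the parity formula, and (G3) formulas for Emerson–Lei objectives.

*G1: Comparing with the COCOA product.* We use two facts about the construction in [11].

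First, the $\ell$-th automaton of the COCOA accepts the words of natural color at least $\ell$. Suppose that membership depends only on the set $C$ of letters seen infinitely often. Then the natural color [12] is the pointwise least function of $C$ that is even exactly on accepted sets and does not increase when $C$ grows.

Second, the product chooses successors level by level. Given the choices on lower levels, it retains a successor for each inclusion-maximal value of $L^{acc}$, as the proof of [11, Lemma 2] requires. Here $L^{acc}$ is the set of words that all chosen states can read using only accepting transitions.

**Proposition 1.** *For every $k\ge2$ there is an LTL-definable language $L_k$ over $O(k^2)$ letters with $N(L_k)\le k$ whose optimized COCOA product has at least $2^{k-1}$ states.*

*Proof.* Let $m=2k^2$. The letters are $z$, $c_x$, $d_u$, and $e_{u,j}$, for $1\le x\le m$, $1\le u\le k$, and $1\le j\le2u$. Copies of $z$ may be added to obtain a power of two. For $1\le t\le k$, set
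$$v_t(z)=0,\qquad v_t(c_x)=x+2t,$$
$$v_t(d_u)=\begin{cases}0&u=t\\m+2t&u\ne t,\end{cases}\qquad v_t(e_{u,j})=\begin{cases}j&u=t\\0&u\ne t.\end{cases}$$
For a nonempty set $C$ of letters, let $v_t(C)=\min_{y\in C}v_t(y)$. A word belongs to $L_k$ if all $v_t(C)$ are even for its set $C$ of recurring letters. This is an LTL property.

The nonzero values $v_t(C)$ all have the same parity. Indeed, if two of them are nonzero, then $C$ contains no letter $e_{u,j}$, and the two values of $v_t(C)-2t$ coincide.

Hence a deterministic automaton with $k$ states recognizes $L_k$. In state $t$ it emits $v_t(y)$, and it advances cyclically exactly when this color is $0$. So $N(L_k)\le k$.

The natural color is $\max_tv_t(C)$. This function has the right parity and does not increase with $C$. It is least because a positive maximum, attained at $t$, can be lowered by exactly one by adding a suitable letter $z$, $e_{t,j}$, or $c_x$.

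For $1\le\ell\le m$, let $A_{t,\ell}=\{y\mid v_t(y)\ge\ell\}$. This set contains $d_u$ iff $u\neq t$, so for fixed $\ell$ these $k$ sets are incomparable. The canonical automaton on level $\ell$ therefore has one state for each $t$. That state has accepting loops on $A_{t,\ell}$ and rejecting transitions to all states on the other letters.

Read $z$ in the initial product state, so that every level rejects. Choices $t_1,\dots,t_\ell$ give $L^{acc}=B_\ell^\omega$, where $B_\ell=\bigcap_{j\le\ell}A_{t_j,j}$. If the product attains $B_{\ell-1}$, it also attains every maximal set among the sets $B_{\ell-1}\cap A_{t,\ell}$.

Fix $S\subseteq\{1,\dots,k\}$ with $1\in S$. Divide the levels $1,\dots,m$ into $k$ blocks of length $2k$. Throughout block $u$, choose the largest element of $S$ that is at most $u$. We check that every such choice gives a maximal set.

A different index $u'$ that is still unused cannot dominate the choice, because it removes $d_{u'}$. It remains to compare with indices already used.

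- Suppose that we repeat the largest used index $t$. If a smaller index $t'$ was used, then $B_{\ell-1}$ contains no letter $e_{u,j}$, and $v_{t'}\le v_t$ on $B_{\ell-1}$. So $t'$ does not give a strictly larger set.
- Suppose that we switch from $t$ to $u>t$ at the first level $\ell$ of a block. Let $x=\ell-1-2t$, so $1\le x\le m$. For $j$ in the preceding block, $v_t(c_x)=\ell-1\ge j$. For earlier $j$, we have $v_{t_j}(c_x)>\ell-1-2k\ge j$. Thus $c_x\in B_{\ell-1}$. This letter belongs to $A_{u,\ell}$ but to no $A_{t',\ell}$ with $t'\le t$.

So the product attains the set $B_m$ for each $S$. This set contains $d_u$ iff $u\notin S$. The $2^{k-1}$ sets $S$ therefore give distinct product states. ∎

*G2: Comparing with parity automata.* By Theorem 2, $N(L)$ is at most the size of any deterministic parity automaton or good-for-games co-Büchi automaton for $L$. The latter can be exponentially smaller than the former [15]. So the optimum can also be exponentially smaller than every formula (1) built from a deterministic automaton.

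*G3: Emerson–Lei objectives.* By the first example in Section 3, the least number of boxes is the number of leaves of the Zielonka tree. The dependence on this tree in [14] cannot be avoided by any mu-calculus formula, even one that shares subformulas.

For instance, consider the Streett objective $\bigwedge_{j=1}^k(\mathsf{GF}a_j\to\mathsf{GF}g_j)$ over distinct propositions. A branch of its tree repeatedly picks a remaining pair, forbids $g_j$, and then forbids $a_j$. So exactly $k!$ boxes are needed, and the same holds for the complementary Rabin objective. For formulas built from enforceable predecessors alone, this bound also follows from the memory bounds of [9]. For GR(1), that argument gives only $\max(m,n)$.

## 6 Conclusion

Every omega-regular objective has a fixpoint formula of the shape proposed in [11] that is optimal among all mu-calculus formulas, both in its number of boxes and in its range of colors. It comes from a layered automaton, and canonical layered automata are minimal among all good-for-games alternating parity automata.

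The lower bound concerns formulas that are correct on all arenas. A formula designed for one arena, or for one fixed division of the propositions into inputs and outputs, may be smaller. The bound also counts operators rather than the number of times they are evaluated. We leave open whether the same tree determines the number of symbolic steps needed to solve a game.
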